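\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{con}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\bF}{\mathbb F}
\newcommand{\ex}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\bv}{\boldsymbol v}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\eps}{\epsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\nul}{null}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\Po}{Po}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

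\title{Bases and Tutte polynomials of matroids represented by sparse random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be a random $n\times m$ matrix with $k$ nonzero entries in each column, where $m/n$ tends to a constant. Gao and Nelson found the threshold for fixed minors of the matroid $M[A]$, and listed the number of its bases among the basic questions about this model. We determine the exponential growth rate of that number for every $k\ge2$, every density and every field. More generally, we prove that the Tutte polynomial of $M[A]$ has a growth rate at all $x,y\ge1$, which depends neither on the field nor on the values of the entries. For $(x-1)(y-1)\le1$ we give the rate by a variational formula.
\end{abstract}

\section{Introduction}

The edges of the random graph of Erd\H{o}s and R\'enyi~\cite{ER} form a graphic matroid, and several classical counting problems are really about that matroid. Its bases are the maximal forests and its independent sets are the forests. Its Tutte polynomial encodes network reliability and the Potts and random cluster models. In sparse random graphs these quantities grow exponentially, and the first task is to find the exponent. For spanning trees this was done by McKay~\cite{McKay} in regular graphs and by Lyons~\cite{Lyons} in general.

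A graphic matroid is represented by a matrix with two nonzero entries per column. Cooper, Frieze and Pegden~\cite{CFP} studied random binary matroids with $k$ nonzero entries per column, and Gao and Nelson~\cite{GN} extended their model as follows. Fix a field $\bF$, an integer $k\ge2$, and a discrete probability distribution $\cP$ on $(\bF^*)^k$ that is invariant under permuting coordinates. A \emph{random column} is a vector in $\bF^n$ whose support is a uniform $k$-subset of $[n]$ and whose nonzero entries have law $\cP$. The matrix $A_m$ has $m$ independent random columns $\bx_1,\dots,\bx_m$, and $M[A_m]$ is the matroid it represents. Throughout, $km/n\to d$ for a fixed $d>0$. For $S\subseteq[m]$ we write $r(S)$ for the rank and $\nul(S)=|S|-r(S)$ for the nullity.

For $k\ge3$ and prime fields, Gao and Nelson showed that all fixed simple representable matroids with a circuit become minors of $M[A_m]$ at one density, which depends only on $k$. They proved the same for other finite fields when $\cP$ has full support. Their list of further questions starts with the rank and the number of bases. The rank is known.

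\begin{thm}[\cite{CEGHR}, in the form stated in~\cite{GN}]\label{thm:rank}
The ratio $r([m])/n$ converges in probability to
\[
\rho=1-\max_{\alpha\in[0,1]}\Big\{e^{-d\alpha^{k-1}}-\frac dk\big(1-k\alpha^{k-1}+(k-1)\alpha^k\big)\Big\}.
\]
\end{thm}

The number of bases is harder to reach, because there is no matrix-tree theorem for it. Over $\mathbb Q$ the natural determinant counts each basis with the square of a subdeterminant as its weight, as in Kalai's theorem on hypertrees~\cite{Kalai}. Over a finite field even this is unavailable. As far as we know, for $k\ge3$ the growth rate was not known to exist.

We treat the whole Tutte polynomial
\[
T(M[A_m];x,y)=\sum_{S\subseteq[m]}(x-1)^{r([m])-r(S)}(y-1)^{\nul(S)},
\]
whose values at $(1,1)$, $(2,1)$ and $(1,2)$ count bases, independent sets and spanning sets.

\begin{thm}\label{thm:tutte}
For every $k\ge2$ and $d>0$ there is a continuous function $\tau:[1,\infty)^2\to\mathbb R$ with the following property. For every field $\bF$, every $\cP$ and all $x,y\ge1$,
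\[
\frac1n\log T(M[A_m];x,y)\to\tau(x,y)\quad\text{in probability.}
\]
\end{thm}

To describe $\tau$ it is convenient to change variables. For $a>0$ and real $\beta$, put
\[
Z_m(a,\beta)=\sum_{S\subseteq[m]}a^{|S|}e^{-\beta\nul(S)} .
\]
For $x,y>1$ we then have
\begin{equation}\label{eq:TZ}
T(M[A_m];x,y)=(x-1)^{r([m])}\,Z_m\Big(\frac1{x-1},\,-\log\big((x-1)(y-1)\big)\Big).
\end{equation}

Suppose that $\beta>0$. For $p_1,\dots,p_g\in[0,\beta]$, with the convention $\max\emptyset=0$, let
\[
H(p_1,\dots,p_g)=\sum_{J\subseteq[g]}a^{|J|}\exp\Big(\max_{i\in J}p_i-\sum_{i\in J}p_i\Big).
\]
Let $\pi$ be a Borel probability measure on the space of probability measures on $[0,\beta]$. Take $\gamma\sim\Po(d)$ and samples $\mu_{ij}$ from $\pi$, all independent. Given these, take independent $z_{ij}\sim\mu_{ij}$, and let $\ex_z$ denote expectation over the $z_{ij}$ only. Define
\begin{align}
\cV(\pi)&=\ex\log\ex_z H\Big(\min_{j\le k-1}z_{1j},\dots,\min_{j\le k-1}z_{\gamma j}\Big),\notag\\
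\cE(\pi)&=\ex\log\Big(1+a\,\ex_z\exp\big(-\min_{j\le k}z_{1j}\big)\Big),\notag\\
\cB(\pi)&=\cV(\pi)-d(1-1/k)\,\cE(\pi),\qquad \phi(a,\beta)=\inf_\pi\cB(\pi).\label{eq:phi}
\end{align}

\begin{thm}\label{thm:main}
Let $k\ge2$ and $a,\beta,\eps>0$. For every $\bF$ and $\cP$, asymptotically almost surely (a.a.s.)
\begin{enumerate}
\item[(a)] $\log Z_m(a,\beta)\le(\phi(a,\beta)+\eps)n$;
\item[(b)] $\log Z_m(a,\beta)\ge(\phi(a,\beta)-\eps)n$.
\end{enumerate}
\end{thm}

This answers the question of Gao and Nelson up to a factor $e^{o(n)}$. It also counts the independent sets of each size.

\begin{cor}\label{cor:bases}
For every $k\ge2$, $\bF$ and $\cP$, the following limits hold in probability.
\begin{enumerate}
\item[(a)] If $b(M[A_m])$ is the number of bases, then
\[
\frac1n\log b(M[A_m])\to\inf_{0<t<1}\big\{\rho\log t+\phi\big(1/t,\,2\log(1/t)\big)\big\}.
\]
The expression in braces exceeds the infimum by at most $dt/k$.
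\item[(b)] If $0<s<\rho$ and $i_j$ is the number of independent $j$-sets, then
\[
\frac1n\log i_{\lfloor sn\rfloor}\to\inf_{a,\beta>0}\{\phi(a,\beta)-s\log a\}.
\]
\end{enumerate}
\end{cor}

\begin{remark}\label{rem:prices}
The variable $z$ in~\eqref{eq:phi} is the \emph{price} of a row $v$: the amount by which $\beta\nul(S)$ grows when the unit vector $e_v$ is added to a random set $S$. Taken literally, this amount is $\beta$ if $e_v\in\spn(S)$ and $0$ otherwise, and that dichotomy suffices to compute the rank. One might therefore expect to need only measures on $\{0,\beta\}$. This gives a wrong answer in general, as we show in Section~\ref{sec:example}. In the proof, the intermediate prices come from a small perturbation that splits the nullity into many levels.
\end{remark}

For $\beta<0$ the correlations change sign, and a different argument is needed. Let $F_n=\ex\log Z_{\Po(dn/k)}(a,\beta)$, where the matrix has $n$ rows and a Poisson number of columns.

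\begin{thm}\label{thm:ferro}
If $a>0$ and $\beta<0$, then $\frac1n\log Z_m(a,\beta)\to\inf_{b\ge k}F_b/b$ in probability.
\end{thm}

Our last result explains why the field never appears. Let $\nu(S)$ be the largest number of nonzero entries in the columns of $S$ with no two in the same row or column. This is the rank function of the transversal matroid of the support of $A_m$.

\begin{thm}\label{thm:transversal}
For every $\eps>0$, a.a.s.\ $\nu(S)-\eps n\le r(S)\le\nu(S)$ for all $S\subseteq[m]$. If $\bF$ is finite, then a.a.s.\ this holds simultaneously for all matrices over $\bF$ with the same support as $A_m$.
\end{thm}

So the growth rates above are also those of the random transversal matroid. Over a finite field they are unchanged if an adversary chooses the nonzero entries.

Two things are left open. For $\beta<0$ we obtain the limit only as an infimum over finite sizes. For $\beta>0$ we do not identify the optimal $\pi$, although we expect it to be simple.

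\begin{con}
For $k\ge3$, the infimum in~\eqref{eq:phi} may be restricted to those $\pi$ that are carried by the measures on $\{0,t\}$ for some $t\in(0,\beta]$.
\end{con}

\subsection{Other models and earlier methods}

The closest earlier results concern graphs. Bencs and Csikv\'ari~\cite{BC} found the growth rate of the Tutte polynomial of regular graphs of large girth for $x\ge1$ and $0\le y\le1$. Bencs, Borb\'enyi and Csikv\'ari~\cite{BBC} solved the random cluster model on such graphs for $q\ge2$. The recent preprint~\cite{RC} treats all nonnegative parameters on locally tree-like graphs. It also proves that the number of forests has a growth rate along every locally convergent sequence of bounded degree. We therefore claim no priority for the existence of the limit in the graphic case.

Variational formulas are known for many spin systems on random graphs; see~\cite{CP}. They do not apply directly here, since the nullity is not a sum of local terms.

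Theorem~\ref{thm:main}(a) uses the interpolation method of Franz and Leone~\cite{FL} and Panchenko and Talagrand~\cite{PT}. Part (b) uses the scheme of Aizenman, Sims and Starr~\cite{ASS}. Adding a few unit vectors to destroy short linear relations is the pinning technique of~\cite{ACGM,CEGHR}, which goes back to Montanari~\cite{Mon}.

The main new step is to let the pins be part of the random set $S$, and to spread them over many levels. The resulting measure is still log-concave, by the theory of Lorentzian polynomials of Br\"and\'en and Huh~\cite{BH}; see also~\cite{ALOV}. We deduce from this that the prices of different rows are nearly independent, so that the two bounds meet. For continuous spins, a link between log-concavity and such independence appears in~\cite{BPS}.

Theorem~\ref{thm:ferro} is proved by a subadditive interpolation in the manner of Bayati, Gamarnik and Tetali~\cite{BGT}, with correlation inequalities in place of convexity. Related uses of positive correlation are in~\cite{BCM,Ruozzi}.

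\section{Preliminaries}\label{sec:prelim}

Matroid terminology follows Oxley~\cite{Oxley}. Logarithms are natural, and asymptotics are for $n\to\infty$ with all other parameters fixed.

Adding a column multiplies $Z_m(a,\beta)$ by a factor between $1$ and $1+a\max(1,e^{-\beta})$. The bounded differences inequality and $\ex|\Po(dn/k)-m|=o(n)$ therefore give the following.

\begin{obs}\label{obs:conc}
$(\log Z_m(a,\beta)-F_n)/n\to0$ in probability.
\end{obs}

Let $W$ be a subspace of $\bF^n$. A row $v\in[n]$ is \emph{frozen} in $W$ if $e_v\in W$. A tuple $(v_1,\dots,v_N)\in[n]^N$ is \emph{regular} for $W$ if the indexed family of those $e_{v_i}$ with $v_i$ not frozen is linearly independent modulo $W$. A vector with regular support lies in $W$ if and only if every row of its support is frozen.

A tuple is a \emph{circuit} of $W$ if its unit vectors form a minimal dependent family modulo $W$. For instance, $(v,v)$ is a circuit when $v$ is not frozen. A tuple is irregular exactly when some subtuple of length at least two is a circuit. We use the following proportions:
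\begin{itemize}
\item $I_N(W)$, the proportion of $N$-tuples that are irregular;
\item $D_j(W)$, the proportion of $j$-tuples that are dependent modulo $W$;
\item $C_j(W,u)$, the proportion of $j$-tuples that become a circuit when the row $u$ is appended, and its average $C_j(W)$ over $u\in[n]$.
\end{itemize}
Each $D_j$ is increasing in $W$, and directly from the definitions,
\begin{equation}\label{eq:CD}
I_N(W)\le\sum_{j=1}^{N-1}\binom N{j+1}C_j(W),\qquad
D_j\big(W+\spn(e_u)\big)\ge D_j(W)+C_j(W,u).
\end{equation}

For the rest of this section fix $a,\beta>0$ and an integer $L\ge1$. Put $\delta=\beta/L$ and $\Lambda=\{0,\delta,\dots,L\delta\}$.

\begin{definition}
An \emph{element} $e$ consists of a vector in $\bF^n$, a \emph{penalty} $p_e\in\Lambda$ and an \emph{activity} $w_e\ge0$. A \emph{system} $\Sigma$ is a finite family of elements, partitioned into \emph{bundles}. It is \emph{simple} if every bundle is a single element. A \emph{configuration} $S$ contains at most one element from each bundle. For each \emph{level} $l\in[L]$ let $S_l=\{e\in S:p_e\ge l\delta\}$, and set
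\[
c(S)=\delta\sum_{l=1}^L\nul(S_l),\qquad Z(\Sigma)=\sum_S e^{-c(S)}\prod_{e\in S}w_e .
\]
We call $c(S)$ the \emph{cost} of $S$. Brackets $\av{\cdot}$ denote expectation over a configuration chosen with probability proportional to its term in $Z(\Sigma)$.
\end{definition}

A column is regarded as a one-element bundle with penalty $\beta$ and activity $a$. Thus the columns of $A_m$ form a system with $Z(\Sigma)=Z_m(a,\beta)$.

For $v\in[n]$ and $l\in[L]$, the \emph{pin} $(v,l)$ is the one-element bundle with vector $e_v$, penalty $l\delta$ and activity $1/n$. A system is \emph{pinned} if it contains all $nL$ pins. Adding an element to a configuration raises the cost by an amount in $[0,\beta]$. Hence adding a bundle of total activity $w$ multiplies $Z(\Sigma)$ by a factor in $[1,1+w]$. In particular, the pins together raise $\log Z(\Sigma)$ by an amount in $[0,L]$.

For a configuration $S$, a row $v$ and a tuple $\bv$, define the \emph{price} and the \emph{error}
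\[
z_v(S)=\delta\,|\{l:e_v\in\spn(S_l)\}|,\qquad
\err(S,\bv)=\delta\,|\{l:\bv\text{ is irregular for }\spn(S_l)\}|.
\]
The spaces $\spn(S_l)$ decrease with $l$. So adding $e_v$ with penalty $p$ raises the cost by exactly $\min(z_v,p)$. Prices also predict the cost of new columns.

\begin{lemma}\label{lem:increment}
Let $S$ be a configuration, and let $\bv$ be the concatenation of $g$ nonempty blocks $B_1,\dots,B_g$, each consisting of distinct rows. Put $p_i=\min_{v\in B_i}z_v(S)$. Let $x_1,\dots,x_g$ be new elements of penalty $\beta$. For $J\subseteq[g]$, let $\Delta_J$ be the increase in cost when the $x_i$ with $i\in J$ are added to $S$.
\begin{enumerate}
\item[(a)] If each $x_i$ has support $B_i$, then $|\Delta_J-\sum_{i\in J}p_i|\le g\err(S,\bv)$.
\item[(b)] If each $x_i\in\bF^{n+1}$ has support $B_i\cup\{n+1\}$, then
\[
\Big|\Delta_J-\sum_{i\in J}p_i+\max_{i\in J}p_i\Big|\le g\err(S,\bv).
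\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h_l$ count the $i\in J$ for which all of $B_i$ is frozen in $W=\spn(S_l)$. Suppose that $\bv$ is regular for $W$. If $B_i$ has an unfrozen row, then $x_i$ occurs in no linear relation among the new vectors modulo $W$. The other $h_l$ vectors are zero modulo $W$ in case (a), and nonzero multiples of $e_{n+1}$ in case (b). The nullity at level $l$ therefore grows by $h_l$ in case (a), and by $\max(h_l-1,0)$ in case (b). At an irregular level, the true increase and this prediction both lie in $[0,g]$. Finally, $\delta\sum_lh_l=\sum_{i\in J}p_i$ and $\delta\,|\{l:h_l\ge1\}|=\max_{i\in J}p_i$.
\end{proof}

The pins make the error small. Set $\eta=\beta(e^{\beta+1}+1)/L$.

\begin{lemma}\label{lem:pins}
In every pinned system, a uniformly random $\bv\in[n]^N$ satisfies $\ex_{\bv}\av{\err(S,\bv)}\le2^N\eta$.
\end{lemma}

\begin{proof}
Write $W_l=\spn(S_l)$ and fix $2\le l\le L$. Condition on all of $S$ except the pins $(v,l-1)$ with $v\in[n]$. This determines $W_l$. A set $P$ of these pins has conditional weight $n^{-|P|}e^{-\Delta}$ for some $0\le\Delta\le\beta|P|$. The weights sum to at most $(1+1/n)^n\le e$. So, for each $u$, the event $P=\{(u,l-1)\}$ has conditional probability at least $e^{-\beta-1}/n$.

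On this event $W_{l-1}\supseteq W_l+\spn(e_u)$, and in every case $W_{l-1}\supseteq W_l$. By~\eqref{eq:CD},
\[
\av{D_j(W_{l-1})-D_j(W_l)}\ge e^{-\beta-1}\av{C_j(W_l)}.
\]
Summed over $l$, the left side is at most $1$. Including the level $l=1$, we get $\sum_{l=1}^L\av{C_j(W_l)}\le e^{\beta+1}+1$ for every $j$. Now apply the first inequality in~\eqref{eq:CD} and multiply by $\delta$.
\end{proof}

The supports of a bounded number of random columns, each listed in random order, can be coupled with a uniform tuple so that they agree with probability $1-O(1/n)$. We use this coupling without further comment, always for bounded quantities.

\section{Proof of Theorem~\ref{thm:main}(a)}

Fix $\pi$ and $L$. Rounding each $z_{ij}$ down to $\Lambda$ changes $\cV(\pi)$ by at most $d\delta$ and $\cE(\pi)$ by at most $\delta$. At the price of an error $2d\delta$ in $\cB(\pi)$, we may assume that $\pi$ is carried by measures on $\Lambda$.

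An \emph{external bundle} is generated as follows. Choose a uniform row $v$ and independent samples $\mu_1,\dots,\mu_{k-1}$ from $\pi$. Let $\zeta$ be the law of the minimum of independent variables with these $k-1$ laws. For each $p\in\Lambda$, the bundle has an element with vector $e_v$, penalty $p$ and activity $a\zeta(p)$.

For $s\in[0,1]$, let $\Sigma_s$ be the pinned system with $\Po(sdn/k)$ random columns and $\Po((1-s)dn)$ external bundles, all independent. Put $\psi(s)=n^{-1}\ex\log Z(\Sigma_s)$. Clearly $\psi(1)\ge F_n/n$.

Without its pins, $\Sigma_0$ factorises over the rows, and each row carries $\Po(d)$ external bundles. Choosing elements of penalties $p_i$ $(i\in J)$ in one row costs $\sum_{i\in J}p_i-\max_{i\in J}p_i$. Therefore $\psi(0)\le\cV(\pi)+L/n$.

By the formula for differentiating a Poisson expectation, $\psi'(s)$ equals $d/k$ times the expected increase of $\log Z(\Sigma_s)$ on adding a column, minus $d$ times the expected increase on adding an external bundle. The second increase is exactly
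\[
G_{\rm ext}=\ex\log\Big(1+a\Big\langle\sum_p\zeta(p)e^{-\min(z_v,p)}\Big\rangle\Big).
\]
By Lemmas~\ref{lem:increment}(a) and~\ref{lem:pins}, the first is within $a2^k\eta+O(1/n)$ of
\[
G_{\rm col}=\ex\log\Big(1+a\av{e^{-\min_jz_{v_j}}}\Big),\qquad (v_1,\dots,v_k)\text{ uniform in }[n]^k.
\]

To compare these, use the identities
\begin{gather*}
\log(1+aX)=\log(1+a)-\sum_{h\ge1}\frac1h\Big(\frac a{1+a}\Big)^h(1-X)^h\qquad(0\le X\le1),\\
1-e^{-\min_jz_j}=\int_0^\beta e^{-t}\prod_j1_{\{z_j>t\}}\,dt .
\end{gather*}
For independent configurations $S^1,\dots,S^h$ of $\Sigma_s$ and $t\in[0,\beta]^h$, let
\[
Q=\frac1n\sum_{v=1}^n\prod_{i=1}^h1_{\{z_v(S^i)>t_i\}},\qquad
R=\int\prod_{i=1}^h\mu\big((t_i,\beta]\big)\,d\pi(\mu).
\]
For a function $X$ of $Q$ and $R$, put
\[
\cL[X]=\sum_{h\ge1}\frac1h\Big(\frac a{1+a}\Big)^h\int_{[0,\beta]^h}e^{-t_1-\dots-t_h}\,\ex\av{X}\,dt .
\]
The two identities show that $G_{\rm col}$, $G_{\rm ext}$ and $\cE(\pi)$ are obtained from $\log(1+a)$ by subtracting $\cL[Q^k]$, $\cL[QR^{k-1}]$ and $\cL[R^k]$, respectively. Since $Q,R\ge0$, convexity gives
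\[
G_{\rm col}-kG_{\rm ext}+(k-1)\cE(\pi)=-\cL\big[Q^k-kQR^{k-1}+(k-1)R^k\big]\le0.
\]
Hence $\psi'(s)\le-d(1-1/k)\cE(\pi)+da2^k\eta+O(1/n)$, uniformly in $s$. Integrating, and undoing the rounding,
\[
\limsup_{n\to\infty}F_n/n\le\cB(\pi)+da2^k\eta+2d\delta.
\]
Let $L\to\infty$, take the infimum over $\pi$, and apply Observation~\ref{obs:conc}. \qed

\section{Proof of Theorem~\ref{thm:main}(b)}\label{sec:lower}

Let $F_n^L$ be the expectation of $\log Z$ for the pinned system with $n$ rows and $\Po(dn/k)$ random columns. We bound $F^L_{n+1}-F^L_n$ from below by comparing both terms with a common base system.

\medskip\noindent
{\bf Step 1} (\emph{Coupling two consecutive sizes}): Let $\Sigma$ be the pinned system on $[n]$ with $\Po(d(n+1-k)/k)$ random columns. Form $\Sigma'$ by adding $\Po(d(1-1/k))$ more random columns. Then $\ex\log Z(\Sigma')=F_n^L$.

Form $\Sigma''$ from $\Sigma$ by adding a row $n+1$ and $\gamma\sim\Po(d)$ random columns in $\bF^{n+1}$, conditioned to be nonzero in that row. The columns of $\Sigma''$ have the law required for $F_{n+1}^L$. It remains to lower the activities of the old pins to $1/(n+1)$ and to add pins in the new row.

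As a function of one activity $w$, the partition function is $Z_0+wZ_1$ with $0\le Z_1\le Z_0$. So each of the $nL$ lowerings reduces $\log Z$ by $O(n^{-2})$. The new pins can only increase it. Thus
\begin{equation}\label{eq:ass}
F^L_{n+1}-F^L_n\ge\ex\log\frac{Z(\Sigma'')}{Z(\Sigma)}-\ex\log\frac{Z(\Sigma')}{Z(\Sigma)}-O(L/n).
\end{equation}

\medskip\noindent
{\bf Step 2} (\emph{Independence of prices}): Let $\mu_v$ be the law of $z_v(S)$ for a random configuration $S$ of $\Sigma$. Let $\pi_\Sigma$ be the law of $\mu_v$ for a uniform row $v$. The following key lemma is proved in Section~\ref{sec:key}.

\begin{lemma}\label{lem:key}
Let $f:[0,\beta]^N\to\mathbb R$ be continuous and let $\eps>0$. If $L$ is sufficiently large and $n\ge L$, then every simple pinned system satisfies
\[
\ex_{\bv}\Big|\av{f(z_{v_1},\dots,z_{v_N})}-\int f\,d\mu_{v_1}\cdots d\mu_{v_N}\Big|\le\eps,
\]
where $\bv$ is uniform in $[n]^N$.
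\end{lemma}

In the next two steps we fix $\Sigma$ and the number $g$ of new columns. We write $X\approx Y$ if the mean of $|X-Y|$ over the new columns can be made arbitrarily small, uniformly in $\Sigma$, by taking first $L$ and then $n$ large.

\medskip\noindent
{\bf Step 3} (\emph{Adding a row}): Let $v_{i1},\dots,v_{i,k-1}$ be the old rows in the support of the $i$th new column of $\Sigma''$. Lemmas~\ref{lem:increment}(b) and~\ref{lem:pins}, followed by Lemma~\ref{lem:key}, give
\begin{align*}
\frac{Z(\Sigma'')}{Z(\Sigma)}=\Big\langle\sum_{J\subseteq[g]}a^{|J|}e^{-\Delta_J}\Big\rangle
&\approx\Big\langle H\big(\min_jz_{v_{1j}},\dots,\min_jz_{v_{gj}}\big)\Big\rangle\\
&\approx\ex_zH\big(\min_jz_{1j},\dots,\min_jz_{gj}\big),
\end{align*}
where the $z_{ij}\sim\mu_{v_{ij}}$ are independent. When the rows $v_{ij}$ are independent and uniform, the measures $\mu_{v_{ij}}$ are independent samples from $\pi_\Sigma$.

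\medskip\noindent
{\bf Step 4} (\emph{Adding columns}): Let $v_{i1},\dots,v_{ik}$ be the support of the $i$th new column of $\Sigma'$. In the same way, now with Lemma~\ref{lem:increment}(a),
\[
\frac{Z(\Sigma')}{Z(\Sigma)}\approx\Big\langle\prod_{i=1}^g\big(1+ae^{-\min_jz_{v_{ij}}}\big)\Big\rangle
\approx\prod_{i=1}^g\big(1+a\,\ex_ze^{-\min_jz_{ij}}\big).
\]

\subsection{Completing the proof of Theorem~\ref{thm:main}(b)}

Every quantity displayed in Steps 3 and 4 lies in $[1,(1+a)^g]$. As the logarithm is $1$-Lipschitz on $[1,\infty)$, the approximations survive taking logarithms. The logarithms are at most $g\log(1+a)$, so large values of the Poisson variable $g$ contribute arbitrarily little, uniformly in $\Sigma$, $L$ and $n$.

Averaging over $g$, the two expectations in~\eqref{eq:ass} become $\ex\,\cV(\pi_\Sigma)$ and $d(1-1/k)\,\ex\,\cE(\pi_\Sigma)$, up to arbitrarily small errors. So for every $\eps>0$ there is an $L$ such that, for all large $n$,
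\[
F^L_{n+1}-F^L_n\ge\ex\,\cB(\pi_\Sigma)-\eps\ge\phi(a,\beta)-\eps .
\]
Sum over $n$ and use $F_n\ge F_n^L-L$. This gives $\liminf F_n/n\ge\phi(a,\beta)-\eps$, and Observation~\ref{obs:conc} finishes the proof. \qed

\section{Proof of Theorem~\ref{thm:ferro}}

Put $q=e^{-\beta}>1$ and $\theta=a(q-1)/(1+a)$. Fix $b\ge k$. By Observation~\ref{obs:conc}, it suffices to show that $\limsup F_n/n\le F_b/b$. Coupling the columns as in Step 1 of Section~\ref{sec:lower} shows that $F_{n+1}-F_n=O(1)$. We may therefore assume that $b$ divides $n$, and split the rows into blocks of size $b$.

A \emph{local column} is a random column on the rows of a uniformly chosen block. A \emph{global column} is an ordinary random column. An \emph{anchor} is a unit vector $e_v$ with $v$ uniform. For $s\in[0,1]$ and $u\ge0$, take $\Po((1-s)dn/k)$ local columns, $\Po(sdn/k)$ global columns and a family $P$ of $\Po(u)$ anchors, all independent. Together they form a Poisson process. Set
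\[
Z=\sum_Sa^{|S|}q^{\nul(S\cup P)},\qquad\psi(s,u)=n^{-1}\ex\log Z,
\]
where $S$ ranges over sets of columns. In this section $\av{\cdot}$ refers to these weights. Write
\[
W=\spn(S\cup P),\qquad\sigma_v=1_{\{e_v\in W\}},\qquad\alpha_v=\av{\sigma_v}.
\]
An extra anchor $e_v$ multiplies $Z$ by $\av{q^{\sigma_v}}=1+(q-1)\alpha_v$. An extra column $x$ multiplies $Z$ by $(1+a)(1+\theta\av{1_{\{x\in W\}}})$. Hence
\begin{equation}\label{eq:ds}
\partial_s\psi=\frac dk\,(G_{\rm glob}-G_{\rm loc}),
\end{equation}
where $G_{\rm glob}$ and $G_{\rm loc}$ are the values of $\ex\log(1+\theta\av{1_{\{x\in W\}}})$ for a new global and a new local column $x$. Also $\psi(0,0)=F_b/b$ and $\psi(1,0)=F_n/n$.

We need two correlation inequalities. First, nullity is supermodular. So the FKG inequality~\cite{FKG} says that increasing functions of $S$ are positively correlated under $\av{\cdot}$. An extra column or anchor reweights the old sets $S$ by an increasing function, and can only enlarge $W$. Consequently each $\alpha_v$ is an increasing function of the Poisson process. Second, bounded increasing functions of a Poisson process are positively correlated, by the Harris inequality~\cite[Theorem 20.4]{LP}.

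By symmetry all $\alpha_v$ have the same law. Let $X_1,\dots,X_k$ be independent with this law, and put $\Psi=\ex\log(1+\theta X_1\cdots X_k)$.

\medskip\noindent
{\bf Step 1} (\emph{Local columns}): We show that $G_{\rm loc}\ge\Psi$. If $x$ has support $\{v_1,\dots,v_k\}$, then by the FKG inequality,
\[
\av{1_{\{x\in W\}}}\ge\av{\sigma_{v_1}\cdots\sigma_{v_k}}\ge\alpha_{v_1}\cdots\alpha_{v_k}.
\]
For $t\ge0$ and random variables $X,X'\in[0,1]$,
\[
\ex\log(1+tXX')=\int_0^1\!\!\int_0^1\frac{t}{(1+t\xi\xi')^2}\,\pr(X>\xi,\ X'>\xi')\,d\xi\,d\xi'.
\]
If $X$ and $X'$ are increasing functions of the process, the Harris inequality shows that replacing $X$ by an independent copy cannot increase this expression. Apply this with $X=\alpha_{v_1}$ and $X'=\alpha_{v_2}\cdots\alpha_{v_k}$. Then condition on the independent copy, absorb it into $t$, and repeat. The result is $G_{\rm loc}\ge\Psi$.

\medskip\noindent
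{\bf Step 2} (\emph{The effect of anchors}): Let $U=n^{0.8}$. Call a nonnegative function of $(s,u)$ \emph{negligible} if its average over $u\in[0,U]$ is $o(1)$, uniformly in $s$.

Let $f(W)$ be increasing in $W$. An extra anchor $e_v$ changes $\av{f}$ by
\[
\frac{\av{q^{\sigma_v}\big(f(W+\spn(e_v))-f(W)\big)}+(q-1)\big(\av{\sigma_vf}-\av{\sigma_v}\av{f}\big)}{\av{q^{\sigma_v}}}.
\]
Both terms of the numerator are nonnegative, and the denominator is at most $q$. Take $f=D_j$ and average over $v$. Using~\eqref{eq:CD} and $D_1=n^{-1}\sum_v\sigma_v$, we obtain
\[
\partial_u\ex\av{D_j}\ge\frac1q\,\ex\av{C_j},\qquad
\partial_u\ex\av{D_1}\ge\frac{q-1}q\,\ex\big(\av{D_1^2}-\av{D_1}^2\big).
\]
Since $0\le D_j\le1$, both $\ex\av{I_k}$ and $\ex(\av{D_1^2}-\av{D_1}^2)$ are negligible.

Next let $Y(u)=n^{-1}\sum_v\log(1+(q-1)\alpha_v)$, which lies in $[0,\log q]$. Let the anchors arrive at rate $1$ in the time $u$. Then $Y(u)$ is nondecreasing, and $\log Z-\int_0^uY$ is a martingale whose jumps are bounded and occur at rate $1$. For $u\le2U$, the Poincar\'e inequality~\cite[Theorem 18.7]{LP} gives $\Var(\log Z)=O(n)$, because one extra point changes $\log Z$ by $O(1)$.

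With $h=n^{0.6}$, it follows that $\overline Y=h^{-1}\int_u^{u+h}Y$ has standard deviation $O(\sqrt n/h)$. As $Y(u)\le\overline Y\le Y(u+h)$,
\[
\tfrac12\,\ex|Y(u)-\ex Y(u)|=\ex\big(Y(u)-\ex Y(u)\big)^+\le O(\sqrt n/h)+\ex Y(u+h)-\ex Y(u).
\]
The right side has average $O(\sqrt n/h+h/U)$ over $[0,U]$. So $\Var Y$ is negligible.

Finally, fix an integer $p\ge1$, and let $Y_p=n^{-1}\sum_v\alpha_v^p$ and $K=pq/(q-1)$. Both $KY+Y_p$ and $KY-Y_p$ are increasing functions of the process. By the Harris inequality their covariance is nonnegative, that is, $\Var Y_p\le K^2\Var Y$. So $\Var Y_p$ is negligible too.

\medskip\noindent
{\bf Step 3} (\emph{Global columns}): If $x$ has support $\bv=(v_1,\dots,v_k)$, then $x\in W$ implies that all $v_i$ are frozen or that $\bv$ is irregular. The nonnegative difference $\av{\prod_i\sigma_{v_i}}-\prod_i\alpha_{v_i}$ has average
\[
\av{D_1^k}-\av{D_1}^k\le k^2\big(\av{D_1^2}-\av{D_1}^2\big)
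\]
over $\bv\in[n]^k$. By Step 2, $G_{\rm glob}$ is therefore at most $\ex\log(1+\theta\prod_i\alpha_{v_i})$ plus a negligible term, where $\bv$ is uniform.

For each fixed $p$ we have $\ex(\prod_i\alpha_{v_i})^p=\ex Y_p^k$. This differs by a negligible amount from $(\ex Y_p)^k=\ex(X_1\cdots X_k)^p$. Approximating $\log(1+\theta t)$ uniformly on $[0,1]$ by polynomials, we conclude that $(G_{\rm glob}-\Psi)^+$ is negligible.

\medskip
By Steps 1 and 3 and~\eqref{eq:ds}, the average of $\psi(1,u)-\psi(0,u)$ over $u\in[0,U]$ is at most $o(1)$. Moreover $|\psi(s,u)-\psi(s,0)|\le(U\log q)/n=o(1)$ in this range. Hence $F_n/n\le F_b/b+o(1)$. \qed

\section{Proof of Theorem~\ref{thm:transversal}}

The bound $r(S)\le\nu(S)$ follows by expanding a nonzero minor. For the other bound, let $\xi>0$ be a small constant.

We first note that for every subspace $W$ we can achieve $I_k(W)\le\xi$ by adding at most $k2^k/\xi$ unit vectors. Indeed, if $I_k(W)>\xi$, then~\eqref{eq:CD} gives $j<k$ and $u$ with $C_j(W,u)>\xi2^{-k}$. Adding $e_u$ raises $\sum_{j<k}D_j$ by more than $\xi2^{-k}$, and this sum never exceeds $k$.

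Fix $S\subseteq[m]$ and $V\subseteq[n]$. For $i\in S$, let $W_i$ be spanned by the $e_v$ with $v\in V$ and the $\bx_j$ with $j\in S$ and $j<i$. Call $i$ \emph{bad} if $I_k(W_i)\le\xi$ and yet the support of $\bx_i$ is irregular for $W_i$. Given the earlier columns, this has probability at most $2\xi$ for large $n$. So the probability that some pair $(S,V)$ has at least $\eps n/2$ bad indices is at most
\[
2^{m+n}\cdot2^m(2\xi)^{\eps n/2},
\]
which is $o(1)$ if $\xi$ is small enough. For finite $\bF$ we can also afford a union bound over the at most $|\bF|^{km}$ ways to prescribe the nonzero values of each column in the order of their rows. Assume from now on that no such pair exists.

Given $S$, add at most $k2^k/\xi$ unit vectors to its span to get a space $W$ with $I_k(W)\le\xi$. Let $V$ be the set of rows frozen in $W$, and define the $W_i$ from $(S,V)$. Each $W_i$ lies in $W$ and has the same frozen rows. So tuples that are regular for $W$ are regular for $W_i$, and $I_k(W_i)\le\xi$.

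Let $S'$ be the set of $i\in S$ for which the support of $\bx_i$ is not contained in $V$. If $i\in S'$ is not bad, then $\bx_i\notin W_i$. Hence
\[
r(S)+k2^k/\xi\ge\dim W\ge|V|+|S'|-\eps n/2.
\]
The rows in $V$ and the columns in $S'$ cover all nonzero entries of the columns in $S$. Therefore $|V|+|S'|\ge\nu(S)$, and the theorem follows. \qed

\subsection{Completing the proofs of Theorem~\ref{thm:tutte} and Corollary~\ref{cor:bases}}

\noindent\emph{Proof of Theorem~\ref{thm:tutte}.}
The ratio $n^{-1}\log Z_m(a,\beta)$ converges for $\beta>0$ by Theorem~\ref{thm:main}, for $\beta<0$ by Theorem~\ref{thm:ferro}, and for $\beta=0$ trivially. By Theorem~\ref{thm:transversal}, replacing $r$ by $\nu$ changes $\log Z_m$ by $o(n)$ in probability. The law of $\nu$ does not involve $\bF$ or $\cP$, so neither does the limit. With Theorem~\ref{thm:rank} and~\eqref{eq:TZ}, this proves convergence for $x,y>1$.

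The Tutte polynomial has nonnegative coefficients and total degree at most $m$. So for $x,y\ge1$ and $t>0$,
\begin{equation}\label{eq:lip}
T(x,y)\le T\big((1+t)x,(1+t)y\big)\le(1+t)^m\,T(x,y).
\end{equation}
Together with monotonicity in each variable, this shows that the functions $n^{-1}\log T$ are uniformly Lipschitz in $(\log x,\log y)$. The convergence therefore extends to $x,y\ge1$, with a continuous limit. \qed

\medskip\noindent\emph{Proof of Corollary~\ref{cor:bases}.}
For (a), equation~\eqref{eq:TZ} and Theorem~\ref{thm:main} show that the expression in braces is $\tau(1+t,1+t)$. By~\eqref{eq:lip} it exceeds $\tau(1,1)$ by an amount in $[0,dt/k]$.

For (b), let $P(a)=\sum_ji_ja^j$. Every set $S$ consists of an independent set and $\nul(S)$ further elements, so
\[
P(a)\le Z_m(a,\beta)\le(1+ae^{-\beta})^mP(a).
\]
Hence $n^{-1}\log P(a)\to\inf_{\beta>0}\phi(a,\beta)$ in probability. The convergence is uniform on compact subsets of $(0,\infty)$, since these functions are uniformly Lipschitz in $\log a$.

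Let $j=\lfloor sn\rfloor$. For every $a$ we have $i_j\le a^{-j}P(a)$, which gives the upper bound. The sequence $i_0,i_1,\dots$ is log-concave~\cite{AHK}. So at $a_n=i_j/i_{j+1}$ the $j$th term of $P$ is a largest one, and $i_j\ge a_n^{-j}P(a_n)/(m+1)$. Counting extensions of independent sets gives
\[
(r([m])-j)\,i_j\le(j+1)\,i_{j+1}\le(m-j)\,i_j.
\]
As $0<s<\rho$, a.a.s.\ $a_n$ lies in a fixed compact subset of $(0,\infty)$. The lower bound follows. \qed

\subsection{Intermediate prices are necessary}\label{sec:example}

We justify Remark~\ref{rem:prices}. Take $k=3$, $\beta=6$ and $a=4/d$, and let $d\to\infty$. Suppose that $\pi$ is carried by measures on $\{0,t\}$, for a fixed $t\in(0,\beta]$. Write $q=e^{-t}$, $u=\int\mu(\{t\})\,d\pi$ and $s_i=\mu_{i1}(\{t\})\mu_{i2}(\{t\})$. Then
\[
\ex_zH=q^{-1}\prod_{i\le\gamma}\big(1+a-a(1-q)s_i\big)-(q^{-1}-1)\prod_{i\le\gamma}(1+a-as_i).
\]
Uniformly in $\pi$, we have $a\gamma-4\to0$ and $a\sum_is_i-4u^2\to0$ in $L^2$. Also $\cE(\pi)=a(1-(1-q)u^3)+O(a^2)$. It follows that $\cB(\pi)=4/3+g_q(u)+o(1)$ uniformly, where
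\[
g_q(u)=\log\Big(1+\frac{e^{4qu^2}-1}q\Big)-4u^2+\frac83(1-q)u^3.
\]
The function $\log(1+4u^2)-4u^2+\frac83u^3$ vanishes at $0$ and has derivative $8u^2(1-2u)^2/(1+4u^2)\ge0$. So $g_q\ge-8q/3$ on $[0,1]$. For $t=\beta$, this gives $g_q>-0.007$.

On the other hand, $t=\log2$ and $u=1$ give $g_q(u)=\log(2e^2-1)-8/3<-0.04$. Thus, for large $d$, using only the prices $0$ and $\beta$ overestimates $\phi(a,\beta)$ by more than $0.03$.

\section{Proof of the key lemma: Lemma~\ref{lem:key}}\label{sec:key}

A function $f:\mathbb N^N\to\mathbb R\cup\{\infty\}$ is \emph{M-convex} if it has the following exchange property. Whenever $f(\alpha)$ and $f(\alpha')$ are finite and $\alpha_i>\alpha'_i$, there is $j$ with $\alpha_j<\alpha'_j$ and
\[
f(\alpha)+f(\alpha')\ge f(\alpha-e_i+e_j)+f(\alpha'+e_i-e_j).
\]
We use two known results.

\begin{thm}[Br\"and\'en and Huh {\cite[Theorems 3.14 and 2.30]{BH}}]\label{thm:BH}
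Let $f$ be M-convex, and finite on a nonempty finite set. Then $\sum_\alpha e^{-f(\alpha)}w^\alpha/\alpha!$ is a Lorentzian polynomial. In particular, its logarithm is concave on the positive orthant.
\end{thm}

\begin{thm}[Shioura; see~\cite{Shioura}]\label{thm:Sh}
Give nonnegative weights to the elements of a matroid on $E$, and let $\omega(S)$ be the largest weight of an independent subset of $S$. Then $\omega$ is M$^\natural$-concave. That is, for $K\ge|E|$, the function on $\mathbb N\times\mathbb N^E$ that equals $-\omega(S)$ at $(K-|S|,1_S)$ for $S\subseteq E$, and $\infty$ elsewhere, is M-convex.
\end{thm}

\begin{lemma}\label{lem:concave}
For a simple system, $\log Z(\Sigma)$ is a concave function of the activities $(w_e)\in[0,\infty)^E$.
\end{lemma}

\begin{proof}
Use the penalties as weights. By the greedy algorithm, $\omega(S)=\delta\sum_lr(S_l)$, and so $c(S)=\sum_{e\in S}p_e-\omega(S)$. Adding a linear function preserves M-convexity. By Theorems~\ref{thm:Sh} and~\ref{thm:BH}, the polynomial
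\[
\sum_{S\subseteq E}e^{-c(S)}\frac{w_0^{K-|S|}}{(K-|S|)!}\prod_{e\in S}w_e
\]
is log-concave on the positive orthant. Set $w_0=K$, multiply by $K!/K^K$ and let $K\to\infty$. The limit is $Z(\Sigma)$. Concavity extends to the boundary because $Z(\Sigma)\ge1$ there.
\end{proof}

For $t\in[0,\beta]$ let $f_t(z)=e^{-\min(z,t)}$.

\begin{lemma}\label{lem:var}
In a simple pinned system, for all $t\in\Lambda$ and $c_1,\dots,c_n\in[-1,1]$, the variance of $n^{-1}\sum_vc_vf_t(z_v)$ under $\av{\cdot}$ is at most $4\eta+1/n$.
\end{lemma}

\begin{proof}
For each row $v$, add a one-element bundle with vector $e_v$, penalty $t$ and activity $w_v$. By Lemma~\ref{lem:concave} and continuity, the Hessian $\mathcal H$ of $\log Z$ in $(w_v)_{v\in[n]}$ at $w=0$ is negative semidefinite.

Write $\xi_v=f_t(z_v)$. Let $\Delta_{uv}$ be the cost of adding the new elements in two distinct rows $u$ and $v$ together. Then
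\[
\mathcal H_{uv}=\av{e^{-\Delta_{uv}}}-\av{\xi_u}\av{\xi_v}\quad(u\ne v),\qquad\mathcal H_{vv}=-\av{\xi_v}^2.
\]
At a level where $(u,v)$ is regular, the two elements add the same nullity together as they do separately. At any other level they add at most one more. Therefore
\[
0\le\xi_u\xi_v-e^{-\Delta_{uv}}\le\err(S,(u,v)).
\]
So the covariance matrix of $(\xi_v)$ differs from $\mathcal H$ by at most $\av{\err(S,(u,v))}$ in position $(u,v)$ for $u\ne v$, and by at most $1$ on the diagonal. By Lemma~\ref{lem:pins},
\[
\Var\Big(\sum_vc_v\xi_v\Big)\le\sum_{u,v}c_uc_v\mathcal H_{uv}+4\eta n^2+n\le4\eta n^2+n.\qedhere
\]
\end{proof}

\noindent\emph{Proof of Lemma~\ref{lem:key}.}
Put $\kappa=(4\eta+1/n)^{1/4}$. Let $t\in\Lambda$, and let $X$ be any function of $S$ with values in $[0,1]$. Set $c_v=\Cov(f_t(z_v),X)$, the covariance being taken under $\av{\cdot}$. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:var},
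\[
\frac1n\sum_vc_v^2=\Cov\Big(\frac1n\sum_vc_vf_t(z_v),\,X\Big)\le\kappa^2.
\]
Hence $n^{-1}\sum_v|c_v|\le\kappa$.

Now let $f(z_1,\dots,z_N)=\prod_if_{t_i}(z_i)$ with all $t_i\in\Lambda$. Split off one factor at a time, taking $X$ to be the product of the remaining factors. This bounds the expectation in Lemma~\ref{lem:key} by $N\kappa$. For arbitrary $t_i\in[0,\beta]$, rounding to $\Lambda$ changes $f$ by at most $N\delta$, so the bound becomes $N\kappa+2N\delta$. This tends to $0$ as $L\to\infty$ with $n\ge L$.

In the variable $s=e^{-z}$ we have $f_t=\max(s,e^{-t})$. These functions span all continuous piecewise linear functions of $s\in[e^{-\beta},1]$. The products considered above therefore span a dense subspace of $C([0,\beta]^N)$. Approximate $f$ uniformly within $\eps/3$ by a finite linear combination of them, and then take $L$ large. \qed

\end{document}
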